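\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\pg}{(\varphi,\Gamma)}
\newcommand{\Drig}{\mathrm{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\Dcr}{D_{\mathrm{crys}}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof of the global triangulation of refined families}
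\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Liu's theorem that a refined family of $p$-adic
representations is triangulated by its crystalline periods over a Zariski open
and dense subspace, together with his criterion for a point to lie in this
subspace. The main observation is that a Frobenius invariant element of a
$\pg$-module is recovered from finitely many of its Laurent coefficients by
summing a geometric series. This replaces both the theory of finite slope
subspaces and the finiteness theorem for the cohomology of $\pg$-modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Kisin \cite{Ki} discovered that the crystalline periods of classical eigenforms
persist at every point of the eigencurve. In the language of Colmez \cite{Co},
the Galois representations on the eigencurve are trianguline at $p$.
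Bella\"iche and Chenevier \cite[\S4]{BC} axiomatized the situation in any
dimension by the notion of a refined family, which raised the question whether
the triangulations at classical points are the fibers of one triangulation of the
family. Liu \cite[Theorems 0.3.4 and 4.3.14]{Liu} answered this over any finite
extension of $\Qp$: a triangulation exists over an explicit Zariski open and
dense subspace, which contains every point satisfying a multiplicity one
condition. The purpose of this paper is to give a simpler proof of that theorem,
under the same hypotheses and with the same conclusions.

Our proof has two steps. The first is to show that the invariants $H^0$ of a
family of $\pg$-modules are, after any base change, the solutions of one fixed
system of linear equations in finitely many unknowns. The idea is as follows. In
coordinates, a Frobenius invariant element satisfies two equations
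$v=P\varphi(v)$ and $v=\psi(P'v)$. The first improves the convergence of the terms
of positive degree, and the second that of the terms of negative degree. Using
each equation for one tail of the Laurent series, we obtain $v=a+Uv$, where $a$ is
a Laurent polynomial and $U$ is a contraction. The second step is algebraic.
Semicontinuity produces a line in each exterior power of the family. These lines
satisfy the Pl\"ucker relations at a dense set of points, hence everywhere, and
so they come from a flag.

Let us compare this with earlier proofs. Liu extends Kisin's construction of
finite slope subspaces by means of the extended Robba ring and Sen theory, and then
uses blow-ups and a descent theorem from \cite{BC}. Hellmann \cite{He} treats
unitary eigenvarieties through a moduli space of trianguline $\pg$-modules.
Kedlaya, Pottharst and Xiao \cite[\S6]{KPX}, followed by Bergdall \cite{Bg},
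obtain triangulations from the theorem that the Herr complex of a family is
perfect and commutes with base change. The finiteness of its cohomology has since
been reproved by the method of Cartan and Serre \cite{KL16,KP,Bel}, and by means of
a six functor formalism \cite{Mi}. The Cartan--Serre proof is the most direct one
we know. In the form given in \cite[\S3]{Bel}, it inverts $\gamma-1$ on the kernel
of $\psi$, compares the Herr complexes over different annuli, and applies a
Schwartz lemma for Banach modules; perfectness and base change are deduced
afterwards. None of these results is used here, and no cohomology in positive
degree appears. Besides commutative algebra and basic rigid geometry, we use only
the foundational facts collected in \S1.

Several of our ingredients have a history. The use of periods of exterior powers
comes from \cite{BC} and \cite{Liu}, and the use of the semicontinuity of $H^0$
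from \cite{KPX} and \cite{Bg}. Treating the two tails of a Laurent series with
$\varphi$ and $\psi$ is the device by which the cokernel of $\psi-1$ is shown to be
finite in \cite[\S3.3]{KPX}; our operator $U$ can be regarded as a transposed form
of that argument. Pl\"ucker data were applied to triangulations by de Daruvar and
by Conti, Moakher and Quast (see \cite{CMQ}), on the basis of \cite{KPX}. Our
contribution is the direct proof of Theorem \ref{thm:intro-rep} below, and the
deduction of the whole of Liu's theorem from it. We do not reprove the other
results of \cite{Liu}, on finite slope subspaces, on the specializations outside
the triangulation locus, and on the eigencurve.

We now state the results precisely.

\subsection{Invariants in families}

For a $\pg$-module $D$ put $H^0(D)=D^{\varphi=1,\Gamma=1}$.

\begin{theorem}[Theorem \ref{thm:rep}]\label{thm:intro-rep}
Let $D$ be a $\pg$-module over the Robba ring with coefficients in an affinoid
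algebra $S$. There is a finite $S$-module $Q$ such that
$H^0(D_A)\cong\Hom_S(Q,A)$, naturally in the affinoid $S$-algebra $A$.
\end{theorem}

As a statement, this is also a consequence of the main theorem of \cite{KPX}.

\subsection{Refined families}

Let $K/\Qp$ be finite, with Galois closure $E$; further notation is fixed after
this introduction. Let $V$ be a crystalline representation of $G_K$ of dimension
$d$ over a finite extension $L$ of $E$, with Hodge--Tate weights
$k_{1,\tau}>\dots>k_{d,\tau}$ at each embedding $\tau:K\to E$. A \emph{refinement}
of $V$ is a full flag $(\FF_i)$ of $\varphi$-stable free
$K_0\otimes_{\Qp}L$-submodules of $\Dcr(V)$. Let $\varphi_i\in L^\times$ be the
eigenvalue of $\varphi^f$ on $\FF_i/\FF_{i-1}$, and put
$\varphi_I=\prod_{j\in I}\varphi_j$. The refinement is \emph{regular} if
$\varphi_I\neq\varphi_{[i]}$ whenever $|I|=i$ and $I\ne[i]=\{1,\dots,i\}$. It is
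\emph{non-critical} if, for all $i$ and $\tau$, the Hodge filtration induced on
$(K\otimes_{K_0}\FF_i)_\tau$ has the jumps $-k_{1,\tau},\dots,-k_{i,\tau}$.

\begin{defn}\label{def:refined}
Let $X$ be a reduced rigid analytic space over $E$, and let $V_X$ be a family of
representations of $G_K$ of dimension $d$ over $X$, with generalized Hodge--Tate
weights $\kappa_1,\dots,\kappa_d\in K\otimes_{\Qp}\OO(X)$. Suppose given
$F_1,\dots,F_d\in\OO(X)^\times$ and continuous characters
$\chi_i:\OO_K^\times\to\OO(X)^\times$ of weight
$\kappa_i$.\footnote{In \cite[Definition 0.3.3]{Liu} the character $\chi_i$ is
written with the exponent $-\kappa_i$, but it is used as a Galois character of
Hodge--Tate weight $\kappa_i$; see \cite[Remark 4.3.2]{Liu}. With our conventions
the exponent of such a character is $+\kappa_i$. The invertibility of $F_i$ is
implicit in \cite{Liu}, in the definition of $\delta_i$.}
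Call $x\in X$ \emph{classical} if
\begin{enumerate}
\item[(a)] $V_x$ is crystalline, and
$\kappa_{1,\tau}(x)>\dots>\kappa_{d,\tau}(x)$ for every $\tau$;
\item[(b)] $\chi_i(x)=\prod_\tau\tau^{\kappa_{i,\tau}(x)}$ for every $i$;
\item[(c)] $V_x$ has a refinement with
$\varphi_i=F_i(x)\prod_\tau\tau(\pi_K)^{-\kappa_{i,\tau}(x)}$ for every $i$.
\end{enumerate}
If the refinement in (c) is regular and non-critical, $x$ is called
\emph{regular non-critical}. The family is \emph{refined} if it comes with a
Zariski dense set $Z$ of classical points such that, for every integer $C\geq0$,
the set
\[
Z_C=\bigl\{z\in Z:\ |\kappa_{I,\tau}(z)-\kappa_{J,\tau}(z)|>C
\text{ for all $\tau$ and all $I\neq J$ with }|I|=|J|\bigr\}
\]
accumulates at every point of $Z$. Here $\kappa_I=\sum_{j\in I}\kappa_j$, and the
absolute value is the archimedean one.
\end{defn}

Put $\alpha_i=F_1\cdots F_i$ and $\eta_i=\chi_1\cdots\chi_i$. Let $\delta_i$ be the
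character of $K^\times$ which extends $\eta_i$ and sends $\pi_K$ to $\alpha_i$, and
let $\delta_0=1$. For an affinoid open $M(S)\subset X$ put
\[
\sP_i(S)=\Drig\bigl((\wedge^iV_S)(\eta_i^{-1})\bigr)^{\varphi^f=\alpha_i,\Gamma=1},
\qquad
\sN_i(S)=\sP_i(S)\otimes_{K_0\otimes_{\Qp}S}\Drig(\eta_i).
\]
There is a natural map $\sN_i(S)\to\wedge^i\Drig(V_S)$. We will see that $\sP_i$ is
a coherent sheaf. As in \cite[\S0.4]{Liu}, the \emph{saturated locus} $X_s$
consists of the points $x$ such that, for every $i$, the components
$(\sP_i)_\sigma$ for $\sigma\in\Gal(K_0/\Qp)$ are free of rank $1$ near $x$, and the
image of $\sN_i$ in $\wedge^i\Drig(V_x)$ is a saturated submodule of rank $1$.

\begin{theorem}[Liu]\label{thm:main}
Let $V_X$ be a refined family.
\begin{enumerate}
\item[(1)] The $\sP_i$ are coherent sheaves, and $X_s$ is Zariski open and dense in
$X$.
\item[(2)] For every affinoid open $M(S)\subset X_s$, there is a unique
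triangulation $(\Fil_i)$ of $\Drig(V_S)$ such that $\sN_i(S)$ maps isomorphically
onto $\wedge^i\Fil_i$ for all $i$. It has parameters
$(\delta_i/\delta_{i-1})_{1\leq i\leq d}$, and it is compatible with restriction
and specialization. Thus the $\sN_i$ define a global triangulation over all of
$X_s$.
\item[(3)] $X_s$ contains every $x\in X$ such that $\Drig(V_x)$ has a triangulation
with parameters $((\delta_i/\delta_{i-1})(x))_{1\leq i\leq d}$ and
\[
\dim_{k(x)}\Drig\bigl((\wedge^iV_x^{\mathrm{ss}})(\eta_i(x)^{-1})\bigr)
_\sigma^{\varphi^f=\alpha_i(x),\Gamma=1}=1
\]
for all $1\leq i\leq d-1$ and all $\sigma$.
\item[(4)] $X_s$ contains all regular non-critical points.
\end{enumerate}
\end{theorem}

The proof, which ends in \S\ref{ss:refined}, also gives (3) with $V_x$ in place of
$V_x^{\mathrm{ss}}$.

\section*{Notation and conventions}

We write $K_0$ and $K_0'$ for the maximal unramified extensions of $\Qp$ in $K$ and
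in $K(\mu_{p^\infty})$, and we put $f=[K_0:\Qp]$ and
$\Gamma=\Gal(K(\mu_{p^\infty})/K)$. The cyclotomic character
$\chi_{\mathrm{cyc}}$ is injective on $\Gamma$ and has Hodge--Tate weight $1$. We
fix a uniformizer $\pi_K$ and normalize valuations by $v_p(p)=v_K(\pi_K)=1$. A
character of $\OO_K^\times$ is extended to $K^\times$ by $\pi_K\mapsto1$, and is then
viewed as a character of $G_K$ through the reciprocity map sending uniformizers to
geometric Frobenius elements. Subscripts $\tau$ and $\sigma$ denote components for
$K\otimes_{\Qp}E=\prod_\tau E$ and $K_0\otimes_{\Qp}E=\prod_\sigma E$.

Rigid spaces are those of Tate, $M(S)$ is the space attached to an affinoid algebra
$S$, and $k(x)$ is the residue field at $x$. Zariski closed means closed analytic;
this can be checked on affinoid opens. A subset is Zariski dense if no proper Zariski
closed subset contains it. It \emph{accumulates} at $z$ if $z$ has a basis of affinoid
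neighborhoods in each of which it is Zariski dense. A family of representations is
a locally free coherent sheaf with a continuous linear action of $G_K$.

\section{Preliminaries}

\subsection{The Robba ring}\label{ss:robba}

Let $S$ be a $\Qp$-affinoid algebra. For an interval $I\subset(0,\infty)$ with
rational endpoints, let $\Ann^I$ be the annulus $v_p(T)\in I$ over $K_0'$. The ring
$\RR_S^I$ of functions on $M(S)\times_{\Qp}\Ann^I$ consists of the series
$g=\sum_{n\in\mathbb Z}a_nT^n$, with $a_n\in K_0'\otimes_{\Qp}S$, which
\emph{converge at} every $s\in I$, in the sense that $|a_n|p^{-ns}\to0$ as
$n\to\pm\infty$. Put
\[
|g|_s=\max_n|a_n|p^{-ns},\qquad \RR_S^r=\RR_S^{(0,r]},\qquad
\RR_S=\bigcup_{r>0}\RR_S^r .
\]
The following facts hold for all small $r$ and $I\subset(0,r]$; see
\cite[\S\S2.1--2.2]{KPX} or \cite[\S2.1]{Bg}.
\begin{enumerate}
\item[(R1)] The group $\Gamma$ acts on the $S$-algebra $\RR_S^I$. The Frobenius is a
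continuous map of $S$-algebras $\varphi:\RR_S^I\to\RR_S^{I/p}$, which is finite free
of rank $p$. Its trace divided by $p$ is a continuous $S$-linear left inverse
$\psi:\RR_S^{I/p}\to\RR_S^I$. These operators commute with shrinking $I$ and with
base change in $S$.
\item[(R2)] Fontaine's element $t\in\RR_{\Qp}^r$ satisfies
$\gamma(t)=\chi_{\mathrm{cyc}}(\gamma)t$. Its set of zeros in $\Ann^{[r/p,r]}$ is
finite and nonempty.
\item[(R3)] Finitely many elements of $\RR_S^r$ without a common zero on
$M(S)\times\Ann^{(0,r]}$ generate the unit ideal. This is a case of Kiehl's Theorem~B
for quasi-Stein spaces; see \cite[Lemma 2.1.11]{KPX}.
\end{enumerate}
For $L/\Qp$ finite, $H^0(\RR_L)=L$, and $\RR_L$ is a finite product of B\'ezout
domains. So a finitely generated submodule of a finite projective $\RR_L$-module is
saturated if and only if it is a direct summand.

\subsection{\texorpdfstring{$\pg$}{(phi,Gamma)}-modules and triangulations}

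A \emph{$\pg$-module} $D$ over $\RR_S$ is the base change of a \emph{model} $D^r$,
that is, of a finite projective $\RR_S^r$-module with an isomorphism
$\varphi^*D^r\cong D^{r/p}=D^r\otimes\RR_S^{r/p}$ and a commuting continuous
semilinear action of $\Gamma$. We write $D_A$ and $D_x$ for its base changes to an
affinoid $S$-algebra $A$ and to $k(x)$. A $\pg$-module over a rigid space $X$ is a
compatible system of $\pg$-modules $D_S$ for the affinoid opens $M(S)\subset X$. The
functor $\Drig$ of \cite{BeCo} and \cite{KL10}, from families of representations to
$\pg$-modules, is exact and commutes with tensor operations and base change.

Let $S$ be an $E$-affinoid algebra and $\alpha\in S^\times$. Let $D_\alpha$ be the
free $K_0\otimes_{\Qp}S$-module of rank $1$ with a semilinear operator $\varphi$
such that $\varphi^f=\alpha$, and with trivial $\Gamma$-action. If $e$ generates one
of the components $(D_\alpha)_\sigma$, then $e,\varphi e,\dots,\varphi^{f-1}e$ is an
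$S$-basis of $D_\alpha$. For a continuous character $\delta:K^\times\to S^\times$ put
\[
\RR_S(\delta)=D_{\delta(\pi_K)}\otimes_{K_0\otimes_{\Qp}S}
\Drig(\delta|_{\OO_K^\times}).
\]
Then $\RR_S(\delta\delta')\cong\RR_S(\delta)\otimes\RR_S(\delta')$. A
\emph{triangulation} of $D$ with parameters $(\epsilon_i)$ is a filtration
$0=\Fil_0\subset\dots\subset\Fil_d=D$ by $\pg$-submodules such that
$\Fil_i/\Fil_{i-1}$ is the tensor product of $\RR_S(\epsilon_i)$ with an invertible
$S$-module.

\subsection{Crystalline representations}\label{ss:crys}

Let $L/E$ be finite. We consider filtered $\varphi$-modules over $K$ with
coefficients in $L$, not necessarily weakly admissible. The following facts are used
only in Lemmas \ref{lem:good} and \ref{lem:dense}.
\begin{enumerate}
\item[(C1)] There is an exact, fully faithful tensor functor $\MM$ from filtered
$\varphi$-modules to $\pg$-modules over $\RR_L$, with $\MM(\Dcr(V))=\Drig(V)$ for
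crystalline $V$ \cite[Th\'eor\`eme A and \S II.2]{Be}.
\item[(C2)] $\MM$ sends the object of rank $1$ with $\varphi^f=a$ and jumps
$(-k_\tau)_\tau$ to $\RR_L(\delta)$, where
$\delta|_{\OO_K^\times}=\prod_\tau\tau^{k_\tau}$ and
$\delta(\pi_K)=a\prod_\tau\tau(\pi_K)^{k_\tau}$; see \cite[\S6.2]{KPX}, or
\cite[Proposition 2.4.1]{BC} for $K=\Qp$.
\item[(C3)] (Weak admissibility.) If $V$ is crystalline and $\FF\subset\Dcr(V)$ is a
$\varphi$-stable $K_0\otimes_{\Qp}L$-submodule, then the sum over $\tau$ of the jumps
of $(K\otimes_{K_0}\FF)_\tau$ is at most $v_K(\det(\varphi^f|\FF_\sigma))$, for any
$\sigma$.
\end{enumerate}

\section{Invariants in families}

In this section $D$ is a $\pg$-module over $\RR_S$ with a model $D^r$, and $A$ runs
over the affinoid $S$-algebras.

\subsection{Key lemma}

\begin{lemma}\label{lem:key}
There are a finite free $S$-module $\Lambda$ and $A$-linear maps
\[
c:D_A\to\Lambda\otimes_SA,\qquad \rho:\Lambda\otimes_SA\to D_A^r,
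\]
natural in $A$, such that $\rho(c(y))=y$ for every $y\in D_A^{\varphi=1}$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} As $D^r$ is finite projective, there are $e_1,\dots,e_m\in D^r$
and a linear map $\lambda=(\lambda_j):D^r\to(\RR_S^r)^m$ with
$y=\sum_j\lambda_j(y)e_j$ for all $y$. As $\varphi^*D^r\cong D^{r/p}$, there is a
linear map $\lambda':D^{r/p}\to(\RR_S^{r/p})^m$ with
$\lambda'(\varphi y)=\varphi(\lambda y)$. Let $P$ and $P'$ be the matrices over
$\RR_S^{r/p}$ with columns $\lambda(\varphi e_j)$ and $\lambda'(e_j)$ respectively.
For all $y\in D_A$ we have
\[
\lambda(\varphi y)=P\varphi(\lambda y),\qquad
\varphi(\lambda y)=P'\lambda(\varphi y).
\]
So if $\varphi y=y$, then $v=\lambda(y)$ satisfies
\begin{equation}\label{eq:two}
v=P\varphi(v),\qquad v=\psi(P'v).
\end{equation}
If such a $v$ converges on $(0,r']$, the second equation shows that it converges on
$(0,\min(pr',r)]$. Repeating this, we get $v\in(\RR_A^r)^m$.

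\emph{A contraction.} Put $s=r/p$ and $B_A=(\RR_A^{[s,s]})^m$. For $N\geq0$, let
$g_{>N}$ and $g_{<-N}$ denote the parts of a Laurent series $g$ in degrees $>N$ and
$<-N$. From the definition of the norms,
\[
|g_{>N}|_s\leq p^{-N(s-s/p)}|g|_{s/p},\qquad
|g_{<-N}|_s\leq p^{-N(r-s)}|g|_{r}.
\]
By (R1), the maps $v\mapsto P\varphi(v)$ and $v\mapsto\psi(P'v)$ are bounded from
$B_A$ to $(\RR_A^{[s/p,s/p]})^m$ and to $(\RR_A^{[r,r]})^m$ respectively. Therefore
\[
U_A(v)=\bigl(P\varphi(v)\bigr)_{>N}+\bigl(\psi(P'v)\bigr)_{<-N}
\]
is a bounded $A$-linear operator on $B_A$, and we can fix $N$ so large that $U_S$ has
norm less than $1$. Then $1-U_S$ is invertible. Hence so is $1-U_A$ for every $A$,
because $B_A=B_S\widehat\otimes_SA$ and $U_A=U_S\widehat\otimes1$.

\emph{The two maps.} Let $\Lambda\subset B_S$ be the finite free $S$-module of
$m$-tuples of Laurent polynomials in degrees $-N,\dots,N$. Let $c(y)$ be the part of
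$\lambda(y)$ in these degrees. For $a\in\Lambda\otimes_SA$ put
\[
w=(1-U_A)^{-1}a,\qquad \rho(a)=\sum_jw_je_j .
\]
We must check that $w$ converges on $(0,r]$. Since $w=a+U_Aw$, the tail
$w_{<-N}=(\psi(P'w))_{<-N}$ converges at $r$, hence on $(0,r]$. The tail $w_{>N}$
converges at $s$, hence on $[s,\infty)$. So $w$ converges on $[s,r]$. If $w$ converges
on $[s',r]$ with $s'\leq s$, then $w_{>N}=(P\varphi(w))_{>N}$ converges at $s'/p$, so
$w$ converges on $[s'/p,r]$. By induction $w\in(\RR_A^r)^m$.

The maps $c$ and $\rho$ are $A$-linear and natural in $A$. If $\varphi y=y$ and
$v=\lambda(y)$, then \eqref{eq:two} gives $U_Av=v_{>N}+v_{<-N}$, that is,
$(1-U_A)v=c(y)$. Hence $\rho(c(y))=\sum_jv_je_j=y$.
\end{proof}

\subsection{The sheaf of invariants}

\begin{theorem}\label{thm:rep}
There are a finite $S$-module $Q$ and $A$-linear isomorphisms
$H^0(D_A)\cong\Hom_S(Q,A)$, natural in $A$.
\end{theorem}

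\begin{proof}
By Lemma \ref{lem:key}, the maps $c$ and $\rho$ are inverse bijections between
$H^0(D_A)$ and the set of $a\in\Lambda\otimes_SA$ such that
\[
c\rho(a)-a=0,\qquad \lambda\bigl((\varphi-1)\rho(a)\bigr)=0,\qquad
\lambda\bigl((\gamma-1)\rho(a)\bigr)=0\quad(\gamma\in\Gamma).
\]
The left hand sides are tuples of Laurent series. Expanding their coefficients in a
$\Qp$-basis of $K_0'$, we obtain a collection of linear forms
$\Lambda\otimes_SA\to A$. These are natural in $A$, so they are the base changes of
elements of $\Hom_S(\Lambda,S)$. Let $Q$ be the quotient of $\Hom_S(\Lambda,S)$ by the
span of these elements.
\end{proof}

\begin{cor}\label{cor:sheaf}
Let $D$ be a $\pg$-module over a rigid space $X$, and put
$h(x)=\dim_{k(x)}H^0(D_x)$.
\begin{enumerate}
\item[(1)] The rule $M(S)\mapsto H^0(D_S)$ defines a coherent sheaf $\sH(D)$ on $X$.
\item[(2)] For every $n$, the set $\{x:h(x)\geq n\}$ is Zariski closed.
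\item[(3)] If $X$ is reduced and $h=1$ everywhere, then $\sH(D)$ is invertible and
$\sH(D)\otimes k(x)\to H^0(D_x)$ is an isomorphism for all $x$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $X=M(S)$. The module $\Hom_S(Q,S)$ is finite, and
$\Hom_S(Q,A)=\Hom_S(Q,S)\otimes_SA$ for flat $A$, in particular for affinoid
subdomains. This gives (1). We have $h(x)=\dim Q\otimes_Sk(x)$, which gives (2). In (3),
$Q$ has constant fiber dimension $1$ over a reduced affinoid algebra, so it is
invertible, and $\Hom_S(Q,S)\otimes_Sk(x)=\Hom_S(Q,k(x))$.
\end{proof}

\subsection{Zeros of invariant sections}

Let $J(D)\subset\RR_S$ be the ideal generated by the values of all linear forms
$D\to\RR_S$ on $H^0(D)$. The next lemma rests on the familiar fact that
$\Gamma$-stable divisors are supported on the zeros of $t$ (compare
\cite[\S I.3]{Be}); we include the argument.

\begin{lemma}\label{lem:zeros}
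The set of $x\in M(S)$ with $J(D)\RR_{k(x)}=\RR_{k(x)}$ is Zariski open. If it is all
of $M(S)$, then $J(D)=\RR_S$.
\end{lemma}

\begin{proof}
The $S$-module $H^0(D)$ has finitely many generators $y_k$, which lie in $D^r$ by
Lemma \ref{lem:key}. Their coordinates $\lambda_j(y_k)$ generate $J(D)$. Let
$W\subset M(S)\times\Ann^{(0,r]}$ be the common zero locus of the $y_k$, and let $W_x$
be its fiber over $x$. Since the $y_k$ are invariant, $W_x$ is $\Gamma$-stable, and
its part over $\Ann^{I/p}$ is the inverse image under Frobenius of its part over
$\Ann^I$. Frobenius is surjective on points by (R1). So if $W_x$ is nonempty, it has
points over $\Ann^{[r/p^{n+1},r/p^n]}$ for every $n\geq0$. Together with (R3), this
shows that $J(D)\RR_{k(x)}=\RR_{k(x)}$ if and only if $W_x$ is empty. If this holds for
all $x$, then $W$ is empty and $J(D)=\RR_S$ by (R3).

Suppose that $W_x$ is nonempty, and let $W'$ be its part over $\Ann^{[r/p,r]}$. We
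claim that $t$ vanishes at a point of $W'$. The space $M(k(x))\times\Ann^{[r/p,r]}$ is a
finite disjoint union of closed annuli, each of which contains a zero of $t$ by (R2).
If $W'$ is infinite, it contains one of these annuli, and the claim holds. If $W'$ is
finite, pick $w\in W'$. A subgroup of finite index in $\Gamma$ fixes $w$ and acts
trivially on the finite extension $k(w)$ of $\Qp$. For $\gamma\neq1$ in this subgroup
we get $t(w)=\chi_{\mathrm{cyc}}(\gamma)t(w)$, so $t(w)=0$.

Thus $\{x:W_x\neq\emptyset\}$ is the image of $W\cap(M(S)\times\Sigma)$, where $\Sigma$
is the zero locus of $t$ in $\Ann^{[r/p,r]}$. The map $M(S)\times\Sigma\to M(S)$ is
finite, so this image is Zariski closed.
\end{proof}

\section{Global triangulation}

\subsection{Flags and exterior powers}

Let $D$ be a projective module of rank $d$ over a commutative ring. A \emph{flag} in
$D$ is a filtration $0=\Fil_0\subset\dots\subset\Fil_d=D$ with invertible graded
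pieces. For $i\leq j$ define
\[
\mu_{ij}:\wedge^iD\otimes\wedge^jD\to\Hom(\wedge^{i-1}D^\vee,\wedge^{j+1}D),\qquad
\mu_{ij}(u\otimes u')(\xi)=\iota_\xi(u)\wedge u',
\]
where $\iota_\xi(u)\in D$ is the contraction of $u$ with $\xi$. We recall the classical
Pl\"ucker relations.

\begin{lemma}\label{lem:plucker}
Let $L_i\subset\wedge^iD$ be direct summands of rank $1$, for $1\leq i\leq d$. There is
a flag with $\wedge^i\Fil_i=L_i$ for all $i$ if and only if
$\mu_{ij}(L_i\otimes L_j)=0$ for all $i\leq j$. The flag is then unique, and
$\Fil_i/\Fil_{i-1}\cong L_i\otimes L_{i-1}^{-1}$ canonically, where $L_0=\wedge^0D$.
\end{lemma}

\begin{proof}
Given such a flag, a local basis adapted to it shows that the relations hold and that
\begin{equation}\label{eq:fil}
\Fil_i=\{y\in D:\ y\wedge L_i=0\}.
\end{equation}
The formula for the graded pieces follows by taking determinants.

Conversely, assume the relations and define $\Fil_i$ by \eqref{eq:fil}. Fix $i$.
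Working locally, we may assume that $D$ has a basis $b_1,\dots,b_d$ and that $L_i$ has
a generator $u$ in which $b_1\wedge\dots\wedge b_i$ has coefficient $1$. For $k\leq i$,
contract $u$ with the product of the dual basis vectors $b_l^\vee$ with $l\leq i$,
$l\neq k$. Up to sign, this gives an element $y_k$ congruent to $b_k$ modulo
$b_{i+1},\dots,b_d$. So $y_1,\dots,y_i,b_{i+1},\dots,b_d$ is a basis. The relations give
$y_k\wedge u=0$ for all $k\leq i$, which forces $u=y_1\wedge\dots\wedge y_i$. Hence
$\Fil_i$ is the direct summand spanned by $y_1,\dots,y_i$, and $\wedge^i\Fil_i=L_i$. For
$j>i$ the relations give $y_k\wedge L_j=0$, so $\Fil_i\subset\Fil_j$.
\end{proof}

\subsection{Families with a dense set of good points}\label{ss:general}

Let $X$ be a reduced rigid space over $E$, let $D$ be a $\pg$-module of rank $d$ over
$X$, and let $\delta_1,\dots,\delta_d:K^\times\to\OO(X)^\times$ be continuous
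characters. Put $\delta_0=1$ and
\[
D^{(i)}=\wedge^iD\otimes\RR(\delta_i)^\vee,\qquad \sH_i=\sH(D^{(i)}),\qquad
h_i(x)=\dim_{k(x)}H^0(D^{(i)}_x).
\]
Thus $\sH_i(S)$ is the module of morphisms of $\pg$-modules
$\RR_S(\delta_i)\to\wedge^iD_S$, and there are evaluation maps
\[
\mathrm{ev}_i:\sH_i(S)\otimes_S\RR_S(\delta_i)\to\wedge^iD_S .
\]

\begin{defn}\label{def:good}
A point $x\in X$ is \emph{good} if $D_x$ has a triangulation with parameters
$((\delta_i/\delta_{i-1})(x))_i$ and $h_i(x)\leq1$ for all $i<d$. It is
\emph{saturated} if, for every $i$, the sheaf $\sH_i$ is free of rank $1$ near $x$ and a
local generator specializes to a split injection of $\RR_{k(x)}$-modules
$\RR_{k(x)}(\delta_i(x))\to\wedge^iD_x$.
\end{defn}

\begin{theorem}\label{thm:general}
Suppose that the good points are Zariski dense in $X$. Then the set $X_s$ of saturated
points is Zariski open and contains all good points. For every affinoid open
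$M(S)\subset X_s$, there is a unique triangulation of $D_S$ such that each
$\mathrm{ev}_i$ is an isomorphism onto $\wedge^i\Fil_i$. It has parameters
$(\delta_i/\delta_{i-1})_i$ and is compatible with restriction and specialization.
\end{theorem}

\begin{proof}
Let $x$ be a good point, with triangulation $(\Fil_{i,x})$. Then
$\wedge^i\Fil_{i,x}\cong\RR_{k(x)}(\delta_i(x))$. In particular $D_x^{(d)}$ is trivial,
so $h_d(x)=1$. Thus, for all $i\leq d$,
\begin{equation}\label{eq:good}
H^0(D_x^{(i)})\text{ is spanned by an isomorphism }
\RR_{k(x)}(\delta_i(x))\xrightarrow{\ \sim\ }\wedge^i\Fil_{i,x}.
\end{equation}

\emph{Good points are saturated.} By Corollary \ref{cor:sheaf}(2), the set
$\{h_i\geq1\}$ is Zariski closed. It contains the good points, so it is $X$. Hence the
set where $h_1=\dots=h_d=1$ is Zariski open, and it contains the good points. By
Corollary \ref{cor:sheaf}(3), on this set $\sH_i$ is invertible with fibers
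$H^0(D^{(i)}_x)$. Now apply \eqref{eq:good}.

\emph{$X_s$ is Zariski open.} Let $M(S)\subset X$ be an affinoid open. A point
$x\in M(S)$ is saturated if and only if, for every $i$, the finite module $\sH_i(S)$ is
free of rank $1$ at $x$ and $J(D_S^{(i)})\RR_{k(x)}=\RR_{k(x)}$. The first condition is
Zariski open on $M(S)$, and so is the second by Lemma \ref{lem:zeros}.

\emph{The Pl\"ucker relations hold on $X$.} Let $Y$ be the set of $x\in X$ such that
$\mu_{ij}\circ(g\otimes g')$ specializes to zero at $x$, for all $i\leq j$ and all
sections $g$ of $\sH_i$ and $g'$ of $\sH_j$ near $x$. On an affinoid open $M(S)$ it is
enough, by coherence, to take $g\in\sH_i(S)$ and $g'\in\sH_j(S)$. Then
$\mu_{ij}\circ(g\otimes g')$ is an element of a finite projective $\RR_S$-module. Embed
this module as a direct summand of a free one. The element specializes to zero at $x$ if
and only if all the Laurent coefficients of its coordinates vanish at $x$. So $Y$ is
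Zariski closed. It contains the good points by \eqref{eq:good} and Lemma
\ref{lem:plucker}, so $Y=X$. Since $S$ is reduced, the coefficients are zero, and
\begin{equation}\label{eq:relations}
\mu_{ij}\circ(\mathrm{ev}_i\otimes\mathrm{ev}_j)=0\qquad(i\leq j).
\end{equation}

\emph{The triangulation.} Let $M(S)\subset X_s$. Then $\sH_i(S)$ is invertible, and
$J(D^{(i)}_S)=\RR_S$ by Lemma \ref{lem:zeros}. This says that the dual of
$\sH_i(S)\otimes_S\RR_S\to D_S^{(i)}$ is surjective. So $\mathrm{ev}_i$ is a split
injection of $\RR_S$-modules. For small $r$, the maps $\mathrm{ev}_i$, their splittings
and the relations \eqref{eq:relations} are defined over $\RR_S^r$. Lemma
\ref{lem:plucker}, applied to the images $L_i$ of the $\mathrm{ev}_i$, gives a flag in
$D_S^r$. By uniqueness, its base change along any ring homomorphism is the flag attached
to the base changes of the $L_i$. This gives the compatibility with restriction and
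specialization. It also shows that the isomorphisms $\varphi^*D_S^r\cong D_S^{r/p}$ and
$\gamma^*D_S^r\cong D_S^r$ respect the flag, since they respect the $L_i$. We obtain a
filtration of $D_S$ by $\pg$-submodules with
\[
\Fil_i/\Fil_{i-1}\cong
\bigl(\sH_i(S)\otimes_S\sH_{i-1}(S)^{-1}\bigr)\otimes_S\RR_S(\delta_i/\delta_{i-1}),
\]
where $\sH_0(S)=S$. This is the required triangulation.
\end{proof}

\subsection{Refined families}\label{ss:refined}

Let $V_X$ be a refined family. We apply \S\ref{ss:general} to $D=\Drig(V_X)$ and to the
characters $\delta_i$ of the introduction. We first express the crystalline periods in
terms of the $\sH_i$.

\begin{lemma}\label{lem:dictionary}
Let $S$ be an $E$-affinoid algebra, $\alpha\in S^\times$, and $D'$ a $\pg$-module over
$\RR_S$. Let $H$ be the $S$-module of morphisms of $\pg$-modules
$D_\alpha\otimes_{K_0\otimes S}\RR_S\to D'$. Then evaluation is an isomorphism
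$H\otimes_SD_\alpha\cong(D')^{\varphi^f=\alpha,\Gamma=1}$.
\end{lemma}

\begin{proof}
An element of $H$ is a $K_0\otimes_{\Qp}S$-linear map $D_\alpha\to(D')^\Gamma$ commuting
with $\varphi$. Let $e$ generate $(D_\alpha)_\sigma$. Such a map is determined by the
image $y$ of $e$, which lies in $(D')_\sigma^{\varphi^f=\alpha,\Gamma=1}$. Every $y$ in
this module occurs: send $\varphi^je$ to $\varphi^jy$ for $0\leq j<f$. So evaluation is
an isomorphism on each $\sigma$-component.
\end{proof}

The next two lemmas are standard; for $K=\Qp$ compare \cite[\S2.4]{BC}.

\begin{lemma}\label{lem:good}
Regular non-critical points are good.
\end{lemma}

\begin{proof}
Let $(\FF_i)$ be the refinement at such a point $x$, with the induced filtrations. As it
is non-critical, $\FF_i/\FF_{i-1}$ has the jumps $-\kappa_{i,\tau}(x)$. By (C1), (C2) and
Definition \ref{def:refined}(b),(c), the $\MM(\FF_i)$ form a triangulation of $D_x$ with
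parameters $(\delta_i/\delta_{i-1})(x)$. By (C1) again, $H^0(D^{(i)}_x)$ is the space of
morphisms of filtered $\varphi$-modules $\wedge^i\FF_i\to\wedge^i\Dcr(V_x)$. Evaluation on
a generator of $(\wedge^i\FF_i)_\sigma$ embeds this space into the
$\varphi_{[i]}$-eigenspace of $\varphi^f$ on $\wedge^i\Dcr(V_x)_\sigma$. By regularity,
this eigenspace has dimension $1$.
\end{proof}

\begin{lemma}\label{lem:dense}
Regular non-critical points are Zariski dense in $X$.
\end{lemma}

\begin{proof}
Let $M(S)$ be an affinoid neighborhood of a point $z\in Z$. Since the $F_j$ are units,
there is an integer $C$ with $\sum_j|v_K(F_j(x))|\leq C$ for all $x\in M(S)$. We claim that
every $x\in Z_C\cap M(S)$ is regular non-critical. Fix $i$. For $|I|=i$ put
$m_\tau(I)=\kappa_{[i],\tau}(x)-\kappa_{I,\tau}(x)$. Then $m_\tau([i])=0$, and
$m_\tau(I)>C$ if $I\neq[i]$. In the latter case
\[
v_K(\varphi_I/\varphi_{[i]})\geq-C+\sum_\tau m_\tau(I)>0,
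\]
so the refinement is regular. The jumps of $(K\otimes_{K_0}\FF_i)_\tau$ are the
$-\kappa_{j,\tau}(x)$ for $j$ in some set $I_\tau$ with $i$ elements. By (C3),
\[
\sum_\tau m_\tau(I_\tau)\leq v_K(\alpha_i(x))\leq C.
\]
So $I_\tau=[i]$ for all $\tau$, and the claim is proved.

Since $Z_C$ accumulates at $z$, a Zariski closed set containing the regular non-critical
points contains a neighborhood of $z$. So it contains $Z$, and it is equal to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:dictionary} to $D'=\Drig((\wedge^iV_S)(\eta_i^{-1}))$ and
$\alpha=\alpha_i$. We obtain
\[
\sP_i(S)\cong\sH_i(S)\otimes_SD_{\alpha_i},\qquad
\sN_i(S)\cong\sH_i(S)\otimes_S\RR_S(\delta_i),
\]
and the map $\sN_i(S)\to\wedge^iD_S$ becomes $\mathrm{ev}_i$. In particular each
$(\sP_i)_\sigma$ is isomorphic to $\sH_i$, so $\sP_i$ is coherent. A map
$\RR_{k(x)}(\delta_i(x))\to\wedge^iD_x$ has saturated image of rank $1$ if and only if it
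is a split injection (\S\ref{ss:robba}). Hence the saturated locus of the introduction is
the set of saturated points of Definition \ref{def:good}. By Lemmas \ref{lem:good} and
\ref{lem:dense}, Theorem \ref{thm:general} applies, and we get (1), (2) and (4).

Let $x$ be as in (3). The representation $\wedge^iV_x$ has a $G_K$-stable filtration with
associated graded $\wedge^iV_x^{\mathrm{ss}}$, and the functor
$\Drig(-)_\sigma^{\varphi^f=\alpha_i(x),\Gamma=1}$ is left exact. Using Lemma
\ref{lem:dictionary} over $k(x)$, we get
\[
h_i(x)=\dim_{k(x)}\Drig\bigl((\wedge^iV_x)(\eta_i(x)^{-1})\bigr)
_\sigma^{\varphi^f=\alpha_i(x),\Gamma=1}\leq1\qquad(i<d).
\]
So $x$ is good, and $x\in X_s$ by Theorem \ref{thm:general}.
\end{proof}

\end{document}
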